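# Gauss-Bonnet Couplings Cannot Prolong Kinetic Axion $R^2$ Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an axion coupled to the Gauss-Bonnet invariant in $R^2$ gravity, with full backreaction, no slow-roll approximation and no constraint on the gravitational wave speed. The coupling cancels from one combination of the background equations. Using this, we prove that when the potential is negligible, no coupling function, of any shape or strength, produces more inflation than an explicit vacuum Starobinsky solution. The bound is sharp, and the correction due to the potential is controlled. For a coupling of dimensionless slope $\lambda\le10^{-2}$, the axion energy fraction after inflation stays below $(13\lambda)^2$, up to explicit small terms, so no kination era occurs. Some restriction is necessary for this second result, since we construct a coupling that produces permanent kination. Finally, every expanding solution exists for all future times.

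## I. Introduction

The particle behind dark matter has not been identified, and the axion is one of the best motivated light candidates [1]. In the kinetic misalignment scenario [2] the axion starts with a large velocity, and its energy redshifts as a stiff fluid. Should this fluid ever dominate, the resulting kination era would change the number of $e$-foldings relevant for observations. Ref. [3] proposed that this happens directly after $R^2$ inflation [4].

Oikonomou, Fronimos, Tsyba and Razina [5] added a Gauss-Bonnet coupling $\xi(\phi)\mathcal G$. They concluded that kination is then absent and that inflation is not extended. Their argument imposes an exactly luminal tensor speed, drops the axion from the gravitational equations, and relies on $\dot\phi=0$ at the end of inflation. Other approximate treatments of this action are found in Ref. [6].

The conclusion is not obvious, because in Einstein gravity a Gauss-Bonnet coupling can add $e$-foldings or trap the scalar field [7]. Rigorous global results are available for $R^2$ gravity without the coupling, in vacuum [8] and with a perfect fluid [9]. They are also available for quadratic and exponential couplings without the $R^2$ term [10]. We know of none for the combined theory.

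In this paper we treat the combined theory exactly. Inflation could be extended directly, by a longer accelerated phase, or indirectly, by a subsequent stiff era. Result 1 excludes the first possibility for every coupling. Result 2 excludes the second for every coupling of bounded, sufficiently small slope, and Result 3 gives the global future dynamics. The conclusion of Ref. [5] thus holds in a much stronger form, although we shall see that its mechanism does not.

We work in the Jordan frame, on the flat background
$$ds^2=-dt^2+a^2(t)\,d\mathbf x^2,\qquad \phi=\phi(t).\tag{1}$$

## II. Kinetic Axion $R^2$ Gravity with an Arbitrary Gauss-Bonnet Coupling

The action is that of Ref. [5],
$$\mathcal S=\int d^4x\sqrt{-g}\left[\frac{f(R)}{2\kappa^2}-\frac12(\nabla\phi)^2-V(\phi)-\xi(\phi)\mathcal G\right],\qquad f(R)=R+\frac{R^2}{6M^2}.\tag{2}$$
We measure time in units of $1/M$, $\phi$ in units of $M_P=1/\kappa$, $V$ in units of $M^2M_P^2$, and $\xi$ in units of $M_P^2/M^2$. This amounts to setting $\kappa=M=1$. We assume that $\xi$ and $V$ are $C^2$ and that $0\le V\le v$ for a constant $v$, which includes the full cosine potential. We write
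$$K=\tfrac12\dot\phi^2,\qquad \rho=K+V,\qquad s=\frac{\ddot a}{a},\qquad F=\frac{df}{dR}=1+2(s+H^2).$$
The equations of motion are [11]
$$3FH^2=\rho+\tfrac12(FR-f)-3H\dot F+24\dot\xi H^3,\tag{3}$$
$$-2F\dot H=2K+\ddot F-H\dot F-8\frac{d}{dt}(\dot\xi H^2)+8\dot\xi H^3,\tag{4}$$
$$\ddot\phi+3H\dot\phi+V'+24\xi'H^2s=0,\tag{5}$$
and the tensor speed is
$$c_T^2=1-\frac{8(\ddot\xi-H\dot\xi)}{F-8H\dot\xi}.\tag{6}$$

Ref. [5] imposes $\ddot\xi=H\dot\xi$. This integrates to $\xi'\dot\phi\propto a$, as noted in Ref. [12]. Hence either $\dot\xi\equiv0$, and the coupling drops out of Eqs. (3) and (4), or $\dot\phi$ never vanishes. The condition $\dot\phi=0$ at the end of inflation is therefore incompatible with any nontrivial solution of that constraint. We do not impose the constraint, so our results cover luminal and non-luminal solutions alike.

The coupling enters Eqs. (3) and (4) only through $B=\frac12\dot F-4\dot\xi H^2$. Indeed, these equations read
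$$6HB=\rho+3(s^2-H^2-H^4),\qquad \dot B=HB-F\dot H-K .$$
Define $L=B+H+H^3$. The first equation becomes
$$2HL=s^2+H^4+H^2+\frac{\rho}{3}.\tag{7}$$
The definitions of $s$ and $L$ give
$$\dot H=s-H^2,\qquad \dot s=L-H+H^3-2Hs+4\dot\xi H^2 .\tag{8}$$
Using Eq. (7) in the equation for $\dot B$, we find
$$\dot L=-\frac32(s-H^2)^2-\frac12H^2-\frac56K+\frac16V .\tag{9}$$
*Neither Eq. (7) nor Eq. (9) contains the coupling.* They extend the cone structure and the type of monotone function found for the vacuum theory in Ref. [8].

Eqs. (5), (8) and (9) form a locally Lipschitz system, regular also at $H=0$, which preserves Eq. (7). We consider expanding solutions, with $H_0=H(t_0)>0$ and hence $L_0>0$. By Eq. (7), $L=0$ forces $H=s=\rho=0$. This is an equilibrium and cannot be reached in finite time, so $L>0$ and $H\ge0$ throughout.

Eq. (7) can also be written as
$$3L^2=\rho+3\left[(L-H)^2+s^2+H^4\right].\tag{10}$$
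This is a Friedmann equation in which the second term is the scalaron energy. We therefore define the axion energy fraction as
$$\Omega=\frac{\rho}{3L^2}\in[0,1].$$
The ratio $\rho/3H^2$ is unsuitable after inflation, because $H$ nearly vanishes in every scalaron oscillation. Eqs. (7) and (10) imply
$$H+H^3\le2L,\qquad |s|\le L,\qquad |\dot\phi|\le\sqrt6\,L .\tag{11}$$

## III. The Inflationary and Post-inflationary Eras

### A. The Duration of Inflation

Following Ref. [13], we measure the amount of inflation by the growth of $b=aH$. Note that $\dot b=as$. Set $P=a^3(2L-H-H^3)$. Eqs. (7)–(9) give
$$bP=a^2\dot b^2+\frac13a^4\rho,\qquad \dot P=(3b^2-a^2)\dot b-\frac23a^3K+\frac43a^3V .\tag{12}$$

**Result 1.** *Let $P_0>0$. Suppose that, for a constant $0<\mu\le1$,*
$$4V\le3(1-\mu)s\quad\text{on }[t_0,t_1).\tag{13}$$
*Let $\bar a$ be the vacuum $R^2$ solution with $M^2=\mu$ and initial data*
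$$\bar a_0=a_0,\qquad \bar H_0=H_0,\qquad \bar s_0=\sqrt{s_0^2+\rho_0/3}.$$
*Let $\bar k$ be its value of $aH$ when it first stops accelerating. Then, for every coupling $\xi$,*
$$aH\le\bar k\quad\text{on }[t_0,t_1).$$
*Moreover, any comoving scale $k\ge b_0$ that crosses the horizon in this interval first does so at a Hubble rate no larger than in the vacuum solution.*

For $V=0$ we may take $\mu=1$ and $t_1=\infty$. The bound then holds forever, even if inflation stops and restarts. If also $\rho_0=0$ and $s_0>0$, the two solutions have identical initial data and a constant $\xi$ gives equality, so the bound is sharp.

The proof is a comparison argument in the spirit of Kamke [14]. By Eqs. (12) and (13),
$$\dot P\le(3b^2-\mu a^2)\dot b,\qquad a|\dot b|\le\sqrt{bP},\qquad P\ge0 .\tag{14}$$
The vacuum solution saturates the first two relations. Using $k=\bar a\bar H$ as its independent variable, we have
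$$\frac{d\bar P}{dk}=3k^2-\mu\bar a^2,\qquad \frac{d\ln\bar a}{dk}=\sqrt{\frac{k}{\bar P}},\qquad \bar P(b_0)=P_0 .\tag{15}$$

Every expanding vacuum solution reaches $H=0$ infinitely often [8]. Its acceleration therefore ends at a finite time, with $\bar P(\bar k)=0$. At that moment
$$3\bar k^2<\mu\,\bar a(\bar k)^2 .\tag{16}$$
To see this, note that $\bar H$ is strictly decreasing just before the end. If Eq. (16) failed, then $d\bar P/dk=\bar a^2(3\bar H^2-\mu)$ would be positive there, and $\bar P$ could not fall to zero.

For the actual solution, let $m(t)=\max_{[t_0,t]}b$, which is locally Lipschitz. For each attained value $k\ge b_0$, let $\tau(k)$ be the first time at which $b=k$, and set $A(k)=a(\tau(k))$. The function $m-b$ is non-negative and vanishes at $t_0$ and at $\tau(k)$, and $a$ is nondecreasing. Integration by parts therefore gives
$$\int_{t_0}^{\tau(k)}a^2\dot b\,dt=\int_{t_0}^{\tau(k)}\left[a^2\dot m+(m-b)\frac{d(a^2)}{dt}\right]dt\ \ge\ \int_{b_0}^kA^2\,dk' .$$
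Integrating the first relation in Eq. (14), we obtain
$$0\le P(\tau(k))\le\hat P(k):=P_0+k^3-b_0^3-\mu\int_{b_0}^kA^2\,dk' .\tag{17}$$
Whenever $\dot m>0$, we have $t=\tau(m(t))$ and $\dot m=\dot b$. The second relation in Eq. (14) then gives
$$\frac{d\ln a}{dt}=\frac ba\ge\sqrt{\frac{m}{\hat P(m)}}\;\dot m .\tag{18}$$

Fix an attained value $k_1<\bar k$. For small $\eta>0$, let $(\bar a_\eta,\bar P_\eta)$ solve Eq. (15) on $[b_0,k_1]$ with $P_0$ replaced by $P_0+\eta$. On any interval $[b_0,k_2]$ where $\hat P\le\bar P_\eta$, integration of Eq. (18) gives $A\ge\bar a_\eta$. Eq. (17) then gives $\hat P\le\bar P_\eta-\eta$ on the same interval. Thus $\hat P$ can never reach $\bar P_\eta$. Letting $\eta\to0$, we find
$$A(k)\ge\bar a(k),\qquad \hat P(k)\le\bar P(k)$$
for all attained $k<\bar k$. By monotonicity and continuity, these also hold at $\bar k$ if it is attained. Since $H=k/A$ at first crossing, this proves the last assertion.

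Suppose finally that $b$ exceeded $\bar k$. Then $\hat P(\bar k)\le0$, and $A(k)\ge\bar a(\bar k)$ for $k\ge\bar k$. By Eq. (16), $\hat P$ would be strictly decreasing just above $\bar k$ and would become negative. This contradicts Eq. (17) and completes the proof. ∎

There is also a closed-form bound that allows any potential. Let $\epsilon=-\dot H/H^2$, $dN=H\,dt$, and
$$\Psi=\frac{2L}{H}+H^2-1=H^2\left[2+(1-\epsilon)^2\right]+\frac{\rho}{3H^2}\ge0 .$$
Differentiating with Eq. (9), we obtain the exact sum rule
$$\frac{d}{dN}\left[\ln(aH)+\Psi\right]=-(5-\epsilon)\left(\epsilon^2H^2+\frac{K}{3H^2}\right)+(1+\epsilon)\frac{V}{3H^2}.\tag{19}$$
During acceleration $\epsilon\le1$. With units restored, any accelerated interval therefore obeys
$$\ln\frac{aH}{a_0H_0}\le\frac{H_0^2}{M^2}\left[2+(1-\epsilon_0)^2\right]+\frac{\kappa^2\rho_0}{3H_0^2}+\frac{\kappa^2}{3}\int\frac{2V-4K}{H^2}\,dN .\tag{20}$$
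For slow-roll initial data the leading term is the Starobinsky value $3H_0^2/M^2$. *Whatever the coupling, kinetic energy generated during inflation lowers this bound, and only potential energy raises it.*

### B. The Absence of a Kination Era

Suppose that $s\ge0$ on $[t_0,t_e]$, where $t_e>t_0$ and $s(t_e)=0$. Define
$$N_e=\ln\frac{a_e}{a_0},\qquad n=\ln\frac{a}{a_e},\qquad \delta=e^{-2N_e}\sqrt{\frac{\rho_0}{3H_0^2}} .$$
Let $\lambda$ be a bound on $|\xi'|$ over the field values visited. In physical units, $\lambda=(M^2/M_P)\sup|\xi'|$.

**Result 2.** *Assume $\lambda\le1/100$, $\delta\le1/100$ and $\lambda H_e\le1/10$. On every interval $[t_e,t_1]$ on which $L^2\ge400v$ and $v(t_1-t_e)\le1/100$,*
$$\sqrt\Omega\le13\lambda+4\delta+\sqrt{\frac{v}{3L^2}} .\tag{21}$$
*If $V=0$, this holds for all $t\ge t_e$. In that case $a/t^{2/3}$ tends to a positive constant, and*
$$\Omega\le C(\lambda+\delta)^2(1+n)^2e^{-3n}.\tag{22}$$

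Here and below, $C$ denotes absolute constants. The proof has five steps.

*Step 1: the end of inflation.* At $t_e$ we have $\dot s\le0$, so Eq. (8) gives
$$L_e\le H_e-H_e^3-4\dot\xi H_e^2 .\tag{23}$$
Together with Eq. (7), this yields $9H_e^4+\rho_e+24\dot\xi H_e^3\le3H_e^2$. Completing the square in $\dot\phi$ shows that $\rho+24\dot\xi H^3\ge-288\lambda^2H^6$. Hence
$$3H_e^2\le1+96\lambda^2H_e^4 .$$
The assumption $\lambda H_e\le1/10$ first gives $H_e^2<1/2$. Substituting this back gives $H_e^2<0.335$.

Now use $H-H^3\le2/(3\sqrt3)$ and $|\dot\phi|\le\sqrt6L$ in Eq. (23). This gives $L_e<0.398$. Since $\dot L\le v/6$, Eq. (11) implies
$$L\le0.4,\qquad H\le0.6,\qquad |s|\le0.4\quad\text{on }[t_e,t_1].\tag{24}$$

*Step 2: an averaged Hubble rate.* Define
$$\Theta=L+\tfrac12Hs-\tfrac34H^3,\qquad u=s+\tfrac54H^2 .$$
Direct substitution of Eqs. (7)–(9) gives three identities:
$$2H\Theta=\left(s+\tfrac12H^2\right)^2+H^2\left(1-\tfrac34H^2\right)+\frac\rho3,\tag{25}$$
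$$\dot\Theta+\tfrac32H\Theta=\tfrac98H^4-\tfrac12(K-V)+2\dot\xi H^3,\tag{26}$$
$$\dot u=\Theta-H-\tfrac34H^3+4\dot\xi H^2 .\tag{27}$$

In the region (24) we have $\frac12H|s|\le0.3L$, and $H^3\le2LH^2/(1+H^2)\le0.53L$. Also $1-\frac34H^2\ge0.73$, so Eq. (25) gives $H\le2.74\,\Theta$ and $|s+\frac12H^2|\le1.171\,\Theta$. It follows that
$$0.3L\le\Theta\le1.3L,\qquad |s|\le2\Theta,\qquad -0.4\le u\le0.85 .\tag{28}$$
Furthermore $|4\dot\xi H^2|\le0.024H$, so Eq. (27) gives
$$\dot u\ge\Theta-1.3H .\tag{29}$$

*Step 3: the axion energy.* Put $Y=a^3\sqrt{2\rho}$ and $q=24\lambda a^3H^2|s|$. Eq. (5) implies
$$\frac12\frac{d(Y^2)}{dt}\le v\frac{d(a^6)}{dt}+qY .$$
Fix $t$. For $t'\le t$ we then have $Y(t')\le Z(t')$, where
$$Z(t')^2=Y_0^2+2va(t)^6+2\int_{t_0}^{t'}qY\,dt'' .$$
Since $dZ/dt'\le q$, it follows that $Y(t)\le Y_0+\sqrt{2v}\,a^3+\int_{t_0}^tq\,dt'$. During inflation $q=8\lambda\,d(b^3)/dt$. Hence, for $t\ge t_e$,
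$$\sqrt{2\rho}\le\sqrt{2v}+e^{-3n}\left[e^{-3N_e}\sqrt{2\rho_0}+8\lambda H_e^3\right]+24\lambda\int_0^ne^{-3(n-n')}H|s|\,dn' .\tag{30}$$
Because $aH$ grows during inflation, $H_e\ge H_0e^{-N_e}$. Eq. (25) at $s=0$ gives $H_e\le2.41\,\Theta_e$. The square bracket in Eq. (30) is therefore at most $(6\delta+6.5\lambda)\Theta_e$.

*Step 4: closing the estimate.* Let $X=\sqrt{2\rho}/\Theta$. Our assumptions give $\sqrt{2v}/\Theta<0.24$, so Eq. (30) shows that $X(t_e)<0.6$.

Suppose $X\le0.6$ on $[t_e,t]$. There we have $K/(2\Theta)\le0.09\,\Theta$ and $|2\dot\xi H^3|/\Theta\le0.005H$. Eqs. (26) and (29) then give
$$\frac{d}{dt}\left(\ln\Theta+0.09\,u\right)\ge-\frac{13}{8}H .$$
By Eq. (28), $u$ varies by at most $1.25$. Thus, for $t_e\le t'\le t$,
$$\Theta(t')\le1.12\,e^{13(n-n')/8}\,\Theta(t).\tag{31}$$
Inserting this and $H|s|\le1.2\,\Theta$ into Eq. (30), we find
$$X\le\frac{\sqrt{2v}}{\Theta}+1.12\,(6\delta+6.5\lambda)\,e^{-11n/8}+23.5\,\lambda\left(1-e^{-11n/8}\right)\le\frac{\sqrt{2v}}{\Theta}+7\delta+24\lambda .$$
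The right-hand side is below $0.55$. By continuity $X$ never reaches $0.6$, and the estimate holds on all of $[t_e,t_1]$. Multiplying by $\Theta/(\sqrt6L)\le1.3/\sqrt6$ gives Eq. (21).

*Step 5: decay for $V=0$.* By Result 3 below, whose proof uses only Sec. II, the solution exists forever and $H,s,\dot\phi\to0$. Eq. (9) gives $\int_{t_e}^\infty H^2dt\le2L_e<0.8$.

Since $-\frac12K+2\dot\xi H^3\le4\lambda^2H^6$, Eq. (26) yields
$$\frac{d}{dt}\ln(a^{3/2}\Theta)\le\left(\tfrac98+4\lambda^2H^2\right)\frac{H^4}{\Theta}\le1.86H^2 .$$
Hence $\Theta\le e^{3/2}\Theta_ee^{-3n/2}$, and so $H|s|\le5.5\,\Theta^2\le C\Theta_ee^{-3n}$. Eq. (30) now gives
$$\sqrt{2\rho}\le C(\lambda+\delta)\,\Theta_e(1+n)e^{-3n}.\tag{32}$$
Combined with Eq. (31), this implies $X\le C(\lambda+\delta)e^{-n}$.

By Eq. (29) and an integration by parts,
$$\int_{t_e}^\infty e^{-2n}\Theta\,dt\le\int_{t_e}^\infty e^{-2n}(\dot u+1.3H)\,dt\le C .$$
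Therefore $\int K\Theta^{-1}dt$ and $\int|\dot\xi|H^3\Theta^{-1}dt$ are both at most $C(\lambda+\delta)^2$. Eq. (26) then shows that $a^{3/2}\Theta$ has a positive finite limit, and that
$$-C(\lambda+\delta)^2\le\ln\frac{a^{3/2}\Theta}{a_e^{3/2}\Theta_e}\le\frac32 .\tag{33}$$
Eqs. (28), (32) and (33) prove Eq. (22). Finally, Eq. (27) gives
$$\frac{d}{dt}\left[a^{3/2}\left(\tfrac23+u\right)\right]=a^{3/2}\Theta\,[1+o(1)] .$$
Since $u\to0$, the ratio $a^{3/2}/t$ tends to a positive constant. ∎

The familiar dust-like scalaron era [4, 15] thus follows inflation immediately. A stiff era would make $a^{3/2}\Theta$ fall as $a^{-3/2}$, and Eq. (33) limits any such fall to order $(\lambda+\delta)^2$.

Result 2 includes $\lambda=0$. Consequently, the kination era of Ref. [3] does not follow a long inflationary phase even without the coupling. *The initial kinetic energy is removed by dilution, and the Gauss-Bonnet term regenerates a small amount of it.*

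## IV. Application to Specific Models

We use the values of Ref. [5]: $M=1.25\times10^{-5}M_P$, $m_a\sim10^{-10}$ eV and $f_a\lesssim10^{13}$ GeV. The cosine potential then has $v<10^{-75}$. With $1-\mu=10^{-30}$, Result 1 covers the whole accelerated phase with $\ddot a/a\ge10^{-44}M^2$. The condition $L^2\ge400v$ of Result 2 holds until well below the scale $m_a$ at which the axion mass becomes relevant.

### A. The Linear Coupling

For $\xi=\phi/f_c$ with $f_c=10^{-5}M_P$, we have $\lambda\simeq1.6\times10^{-5}$. Eq. (21) gives $\Omega<5\times10^{-8}$ while its last two terms are negligible.

When $V=0$, Eq. (5) is the standard conservation law of the shift symmetry,
$$a^3(\dot\phi+8\lambda H^3)=\text{const}.\tag{34}$$
After a long inflationary phase, $\dot\phi_e\simeq-8\lambda H_e^3\neq0$. It is the Gauss-Bonnet force that vanishes at the end of inflation, and the velocity does not.

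Now choose the constant in Eq. (34) to be zero, and let $\lambda\to0$ at fixed $H_0$ and $s_0$. The solution converges to a vacuum one, and
$$\frac{\Omega(t_e)}{\lambda^2}\to\frac{32H_e^6}{3L_e^2}>0 .$$
The power of $\lambda$ in Eq. (21) is therefore optimal. We do not claim this for the constant 13.

### B. The Exponential Coupling

For $\xi=e^{-\phi/f_c}$ the slope is unbounded, but Result 1 and Eq. (20) apply without change. For the value $f_c=10^{-6}M_P$ used in Ref. [5],
$$|\xi'|\simeq1.6\times10^{-4}\,e^{-\phi/f_c}$$
in our units. The slope condition of Result 2 thus holds as long as $\phi\ge-4f_c$.

### C. A Coupling that Produces Kination

Result 2 cannot be extended to all couplings. We show this by reconstruction, a method used for Einstein-Gauss-Bonnet gravity in Ref. [12]. Take $V=0$ and a smooth history $H(N)>0$, and define
$$D=3H^2+3H^4\left(3\epsilon^2-6\epsilon-2\frac{d\epsilon}{dN}\right).$$
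For $K>0$, Eqs. (3) and (5) are equivalent to
$$24\dot\xi H^3=D-K,\qquad \frac{dK}{dN}+(5+\epsilon)K=(\epsilon-1)D ,\tag{35}$$
and Eq. (4) follows from them. Any positive solution $K$ defines a monotone field through $\dot\phi=\sqrt{2K}$, and hence a smooth coupling $\xi(\phi)$.

Choose a smooth nondecreasing $\epsilon(N)$ in three stages.

1. It equals $\epsilon_0\in(0,1)$ for as many $e$-foldings as desired, and then rises to 1. We take $H_0$ so large that $3\epsilon_0H^2\ge1$ throughout this stage. Then $D\le0$.
2. It stays at 1 until $H^2\le1/5$.
3. It rises to 3 with $d\epsilon/dN\le1$, and remains there. In this stage $D\ge3H^2(1-5H^2)\ge0$.

The source $(\epsilon-1)D$ is never negative, so a positive initial $K$ stays positive. Once $\epsilon=3$,
$$K=3H^2-\tfrac{27}{2}H^4+\text{const}\times a^{-8},\qquad H\propto a^{-3}.$$
Hence $\Omega\to1$, and inflation is followed by permanent kination.

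## V. Phase Space Analysis of the Model

**Result 3.** *For every $C^2$ coupling, every expanding solution exists for all $t\ge t_0$. If $V=0$, then $H,\dot H,\dot\phi\to0$. If in addition $\xi'$ and $\xi''$ are bounded, then $c_T\to1$.*

Eq. (9) gives $L\le L_0+v(t-t_0)/6$. By Eq. (11), the variables $H$, $s$ and $\dot\phi$ are bounded on bounded time intervals, and hence so is $\phi$. The solution therefore extends to all future times.

If $V=0$, then $L$ is nonincreasing and $\int_{t_0}^\infty H^2dt\le2L_0$. Since $\dot H$ is bounded, $H\to0$. Eq. (7) then gives $s^2+\rho/3\le2L_0H\to0$, so $\dot H\to0$ and $\dot\phi\to0$.

If $\xi'$ and $\xi''$ are bounded, Eq. (5) shows that $\dot\xi$ and $\ddot\xi=\xi''\dot\phi^2+\xi'\ddot\phi$ tend to zero. Since $F\to1$, Eq. (6) gives $c_T\to1$. ∎

In particular, no coupling produces a Big Rip, and for $V=0$ none produces a de Sitter attractor. The stable phantom fixed point listed in Ref. [5] has $\dot\phi^2/F<0$ and $R>0$, so it lies outside the phase space of a real axion.

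## VI. Conclusions

The Gauss-Bonnet coupling cancels from Eqs. (7) and (9), and this makes the background dynamics of kinetic axion $R^2$ gravity tractable without approximations. When the potential is negligible, no coupling gives more inflation than the corresponding vacuum Starobinsky solution. Couplings of slope up to $10^{-2}M_P/M^2$ also leave the axion subdominant afterwards, so the scalaron era starts at once. Unrestricted couplings can instead produce kination. These statements strengthen and delimit the conclusion of Ref. [5], and they do not require the axion to stop.

All results concern the classical homogeneous background. We have not included scalaron decay, and we make no claim about the stability of inhomogeneous perturbations, in particular for the example of Sec. IV C.
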